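\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thml}{Theorem}
\renewcommand{\thethml}{\Alph{thml}}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\newcommand{\St}{\mathrm{St}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bO}{\mathbf{O}}
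\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tw}[1]{{}^{#1}\!}

\title{Groups with two $p'$-character degrees, for every prime $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the non-solvable finite groups with exactly two irreducible character degrees prime to $p$. Giannelli, Rizo and Schaeffer Fry showed that there are none when $p>3$. For $p=2$ and $p=3$ we characterize them by an explicit list of quotients by the solvable radical, together with one condition on a Sylow normalizer. We also solve the corresponding problem for the principal block. The proofs depend on the classification of finite simple groups.

\vspace{0.25cm}
\noindent\textit{Mathematics Subject Classification:} 20C15, 20C20, 20C33
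\end{abstract}

\section{Introduction}

A finite group $G$ with few character degrees prime to $p$ tends to have a restricted normal structure. Let $\Irr_{p'}(G)$ be the set of irreducible characters of $G$ of degree prime to $p$, and let $\cd_{p'}(G)$ be the set of their degrees. We use the same notation for the principal $p$-block $B_0(G)$. If $\cd_{p'}(G)=\{1\}$, then $G$ is $p$-nilpotent by a theorem of Thompson \cite[Corollary 12.2]{Isa} and solvable by a theorem of Berkovich \cite[Proposition 9]{Ber}. By work of Gow and Humphreys \cite{GH}, these are exactly the groups with $\bN_G(P)\cap G'=P'$, where $P\in\Syl_p(G)$. Isaacs and Smith \cite[Corollary 3]{IS} proved that $\cd_{p'}(B_0(G))=\{1\}$ if and only if $G$ is $p$-nilpotent.

The case of two degrees was raised in \cite[Problem 1]{KB} and \cite[Problem 5.3]{Nav16}. For $p>3$, Giannelli, Rizo and Schaeffer Fry \cite[Theorem A]{GRS} showed that $|\cd_{p'}(G)|=2$ forces $G$ to be solvable with $\bO^{pp'pp'}(G)=1$. With Sambale \cite[Theorem A]{GRSS}, and again for $p>3$, they showed that $G/\bO_{p'}(G)$ is solvable as soon as $|\cd_{p'}(B_0(G))|\le2$. They point out that $\Sym(5)$ and $\Aut(\PSL_2(27))$ prevent an extension of these statements to $p=2$ and $p=3$. The results for these two primes in \cite{GMS} concern the stronger assumption that $B_0(G)$ has at most three degrees altogether. Here we remove the restriction on $p$ by finding all the exceptions.

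\begin{thml}\label{thmA}
Let $p$ be any prime and let $G$ be a finite group with $|\cd_{p'}(G)|=2$. Then either $G$ is solvable and $\bO^{pp'pp'}(G)=1$, or $G$ has a chief factor $N/R\cong S^t$ such that $R$ and $G/N$ are solvable and $p$-nilpotent, $t\geq1$ is a power of $p$, and one of the following holds.
\begin{itemize}
\item[(i)] $p=3$ and $S=\PSL_2(3^{3^a})$ with $a\ge1$.
\item[(ii)] $p=2$ and $S$ is $\PSL_2(q)$ with $q\ge5$ odd, or $\Sp_4(4)$, or one of $\PSL_2(4^a)$, $\PSL_3(4^a)$, $\PSU_3(4^a)$, $\Sp_4(16^a)$ with $a\ge1$.
\end{itemize}
Every such pair $(S,t)$ occurs.
\end{thml}

In the non-solvable case we obtain a necessary and sufficient condition. Table \ref{tab:main} lists certain groups $S\le A\le\Aut(S)$, with $S$ simple. In it, $\tS$ is the group of inner-diagonal automorphisms, $F_2$ is the field automorphism induced by squaring, and $\tau$ is the graph automorphism.

\begin{table}[ht]
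\centering\small
\caption{The exceptional almost simple groups}\label{tab:main}
\medskip
\begin{tabular}{|c|c|l|l|l|}\hline
 &$p$&$S$&Conditions&$c$\\ \hline
1&3&$\PSL_2(q)$, $q=3^f$&$f>1$ is a power of $3$ dividing $|A:S|$&$q-1$\\
2&2&$\PSL_2(q)$, $q$ odd&$A\not\le\mathrm{P\Sigma L}_2(q)$&$q$\\
3&2&$\PSL_2(q)$, $q=2^f$&$A/S$ is a nontrivial $2$-group&$q+1$\\
4&2&$\PSU_3(q)$, $q=2^f$&$A/S$ is a $2$-group of order at least $4$&$q^3+1$\\
5&2&$\Sp_4(q)$, $q=2^f$&$A/S\in\Syl_2(\Out(S))$, and $f=2$&$153$\\
 & & &\hfill or $4\mid f$&$(q+1)^2(q^2+1)$\\
6&2&$\PSL_3(q)$, $q=2^f$&$f>1$ is a power of $2$ and $F_2\tau\in A$&$(q+1)(q^2+q+1)$\\
7&2&$\PSL_3(q)$, $q=2^f$&$A\tS/\tS$ is a non-cyclic $2$-group, $A$ not in line 6&$(q+1)(q^2+q+1)$\\ \hline
\end{tabular}
\end{table}

We call a group $G$ \emph{$p$-exceptional} if it has a unique minimal normal subgroup $S_1\times\dots\times S_t\cong S^t$, with $S$ non-abelian simple, and the following hold:
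\begin{itemize}
\item $G$ induces a $p$-group of permutations on $\{S_1,\dots,S_t\}$;
\item $(p,S,A)$ appears in Table \ref{tab:main}, where $A=\bN_G(S_1)/\bC_G(S_1)$;
\item in line 7, the subgroup $G$ of $\Aut(S^t)$ contains $\tS^t$.
\end{itemize}

\begin{thml}\label{thmB}
Let $p$ be a prime, let $G$ be a non-solvable finite group with solvable radical $R$, and let $P\in\Syl_p(G)$. Then $|\cd_{p'}(G)|=2$ if and only if $G/R$ is $p$-exceptional and
\[\bN_G(P)\cap G'\cap R\le P'.\]
\end{thml}

For instance, if $G_0$ is $p$-exceptional and acts on a $p'$-group $V$ in such a way that a Sylow $p$-subgroup has no nontrivial fixed points, then $V\rtimes G_0$ has two $p'$-degrees. The same list governs the principal block.

\begin{thml}\label{thmC}
Let $p$ be a prime, let $G$ be a finite group and let $P\in\Syl_p(G)$.
\begin{itemize}
\item[(a)] Suppose that $G$ is not $p$-solvable, and let $R$ be its $p$-solvable radical. Then $|\cd_{p'}(B_0(G))|=2$ if and only if $G/R$ is $p$-exceptional and $P\cap G'\cap R\le P'$.
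\item[(b)] In general, $|\cd_{p'}(B_0(G))|\le2$ if and only if $|\cd_{p'}(G/\bO_{p'}(G))|\le2$.
\end{itemize}
\end{thml}

The classification of finite simple groups is used mainly through the next statement. Let $A$ be almost simple with socle $S$, and let $Q\in\Syl_p(A)$. Throughout the paper, $\cQ$ is the set of nontrivial $Q$-invariant members of $\Irr_{p'}(B_0(S))$, and $L$ is the least common multiple of their degrees. We say that $A$ is \emph{tight} if every $\psi\in\Irr_{p'}(B_0(A))$ with $S\not\le\ker\psi$ has the following two properties: $L\le\psi(1)$, and all members of $\cQ$ of degree $\psi(1)$ are $A$-invariant.

\begin{thml}\label{thmD}
Let $p\in\{2,3\}$ and let $A$ be an almost simple group whose socle $S$ has order divisible by $p$. If $A$ is tight, then $(p,S,A)$ appears in Table \ref{tab:main}.
\end{thml}

Section \ref{sec:red} derives Theorems \ref{thmA}--\ref{thmC} from Theorem \ref{thmD} and from some properties of the groups in the table, and it disposes of the sporadic groups. Section \ref{sec:alt} treats the alternating groups and Section \ref{sec:lie} the groups of Lie type.

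\section{Reduction to simple groups}\label{sec:red}

Until Proposition \ref{prop:spor} we take for granted Theorem \ref{thmD} and the following proposition, which is proved in Section \ref{sec:table}.

\begin{proposition}\label{prop:table}
Let $p,S,A,c$ be as in Table \ref{tab:main}, let $Q\in\Syl_p(A)$ and put $d=|\tS:S|$.
\begin{itemize}
\item[(a)] The group $A/S$ has a cyclic normal $p$-complement, which in lines 1, 6, 7 lies in $\tS/S$. The centralizer $\bC_S(Q\cap S)$ is a $p$-group, and outside line 2 so is $\bC_A(Q\cap S)$.
\item[(b)] Each member of $\cQ$ either is $A$-invariant of degree $c$ (the first kind), or has degree $c/d$ and stabilizer $S$ in $\tS>S$ (the second kind). The set $\cQ$ is not empty. Only the first kind occurs in lines 2--5, only the second in lines 1 and 6, and both occur in line 7.
\item[(c)] If $Q\cap S\le U<S$ and $U$ is $Q$-invariant, then $|S:U|\ge c$. If equality holds, then $U$ is not $p$-nilpotent.
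\item[(d)] Suppose that $\hat S$ is a perfect central extension of $S$ by a nontrivial $p'$-group, and let $\lambda\in\Irr(\bZ(\hat S))$ be faithful. Then $A/S$ is a $\{2,3\}$-group. Moreover, there are $p'$-numbers $e_1,e_2$ with different $\{2,3\}'$-parts such that, for $i=1,2$, the number of characters of degree $e_i$ in $\Irr(\hat S|\lambda)$ is prime to $p$.
\end{itemize}
\end{proposition}

We begin with a tool for keeping track of the principal block. Congruences are taken modulo a fixed maximal ideal containing $p$ of the ring of algebraic integers. Call a (possibly reducible) character $\xi$ of a group \emph{good} if $p\nmid\xi(1)$ and $\xi(x)\equiv\xi(1)$ for every $p'$-element $x$ that centralizes a Sylow $p$-subgroup. This property is preserved by products, by inflation, and by restriction to subgroups of $p'$-index. Also, if $\xi\xi'$ and $\xi'$ are good, then so is $\xi$. Part (b) below is a variant of a lemma of Murai \cite[Lemma 4.3]{Mur}.

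\begin{lemma}\label{lem:good}
Let $P\in\Syl_p(G)$ and let $\xi$ be a character of a subgroup $H\ge P$.
\begin{itemize}
\item[(a)] Every member of $\Irr_{p'}(B_0(G))$ is good.
\item[(b)] If $\xi$ is good, then $\xi^G$ has a constituent in $\Irr_{p'}(B_0(G))$.
\item[(c)] If $\xi^G\in\Irr_{p'}(B_0(G))$, then $\xi\in\Irr_{p'}(B_0(H))$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), evaluate the central character on the classes of $p'$-size. Now write $\bC_G(P)=\bZ(P)\times X$, and let $e_G=\sum a_gg$ be the idempotent of $B_0(G)$. By Brauer's third main theorem, the Brauer homomorphism maps $e_G$ to the principal block idempotent of $\bC_G(P)$. So $a_g\equiv1/|X|$ for $g\in X$, and $a_g\equiv0$ for $g\in\bC_G(P)\setminus X$. Letting $P$ act on $H$ by conjugation, we get
\[\xi^G(e_G)=|G:H|\sum_{h\in H}a_h\xi(h)\equiv\frac{|G:H|}{|X|}\sum_{x\in X\cap H}\xi(x).\]
The left side is the degree of the part of $\xi^G$ lying in $B_0(G)$, and (b) follows. In (c), the last sum is not congruent to $0$, so the same formula with $H$ in place of $G$ gives $\xi(e_H)\ne0$.
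\end{proof}

We will also use that a real irreducible character of odd degree lies in the principal $2$-block. Indeed, it has a trivial Brauer constituent by Fong's theorem \cite[Theorem 2.30]{Nav98}. The next lemma is essentially known, and we include the argument.

\begin{lemma}\label{lem:ker}
Let $K\lhd G$ and $P\in\Syl_p(G)$.
\begin{itemize}
\item[(a)] We have $K\le\ker\chi$ for all $\chi\in\Irr_{p'}(B_0(G))$ if and only if $P\cap K\le P'$. In this case $K$ is $p$-nilpotent.
\item[(b)] We have $K\le\ker\chi$ for all $\chi\in\Irr_{p'}(G)$ if and only if $\bN_G(P)\cap K\le P'$. In this case $K$ is solvable.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:good}(b), every linear character of $P$ lies under a member of $\Irr_{p'}(B_0(G))$. So all four conditions imply $P\cap K\le P'$, which we now assume. By Tate's theorem \cite[IV.4.7]{Hup}, $K$ has a normal $p$-complement $Y$. If $\chi\in\Irr_{p'}(G)$ is trivial on $Y$, then $[\chi_K,1_K]\ne0$ because $\chi_P$ has a linear constituent, and hence $K\le\ker\chi$. The characters in $B_0(G)$ are trivial on $Y$, so (a) follows.

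Every $\chi\in\Irr_{p'}(G)$ lies over a $P$-invariant member of $\Irr(Y)$. Conversely, every such member extends to $YP$, and so lies under some $\chi\in\Irr_{p'}(G)$. By the Glauberman correspondence, the first condition in (b) is therefore equivalent to $\bC_Y(P)=1$. So is the second, as $\bN_G(P)\cap K=(P\cap K)\bC_Y(P)$. Finally, if $\bC_Y(P)=1$ then $\cd_{p'}(YP)=\{1\}$, and $Y$ is solvable by Berkovich's theorem.
\end{proof}

In the next three results, $G$ has a unique minimal normal subgroup $N=S^t$, where $S$ is non-abelian simple of order divisible by $p$, and $A$ is the group induced on a simple factor by its normalizer. We regard $G$ as a subgroup of $A\wr\Sym(t)$. Fix $P\in\Syl_p(G)$ and $Q\in\Syl_p(A)$. After conjugating $G$ in the wreath product, we may assume that $P\le Q\wr\Sym(t)$. Recall that for a character $\psi$ of a group $B$, the character $\psi^{\times k}=\psi\times\dots\times\psi$ has an extension to $B\wr\Sym(k)$ whose values are products of values of $\psi$. The following lemma refines the reductions in \cite{GRS,GRSS}.

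\begin{lemma}\label{lem:tight}
If $\cd_{p'}(B_0(G))=\{1,m\}$, then $A$ is tight, and $L^t$ divides $m$.
\end{lemma}

\begin{proof}
Let $\beta\in\cQ$. Then $\beta^{\times t}\in\Irr_{p'}(B_0(N))$ is $P$-invariant, and it extends to $NP$ because $N$ is perfect \cite[Corollary 8.16]{Isa}. The extension is good, since the $p'$-elements of $NP$ lie in $N$. So $\beta^{\times t}$ lies under a character of degree $m$. Hence $L^t\mid m$.

Let $\psi\in\Irr_{p'}(B_0(A))$ with $S\not\le\ker\psi$, and let $\Psi$ be the restriction to $G$ of the extension of $\psi^{\times t}$. We claim that $\Psi$ is good. A $p'$-element $x\in\bC_G(P)$ normalizes each simple factor of $N$, so $x=(x_1,\dots,x_t)\in G\cap A^t$. The $i$th projection $M_i$ of $G\cap A^t$ is normal in $A$, and $x_i$ centralizes a Sylow $p$-subgroup of $M_i$. The constituents of $\psi_{M_i}$ lie in $\Irr_{p'}(B_0(M_i))$, so $\psi(x_i)\equiv\psi(1)$. This proves the claim.

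Thus $\Psi$ has a constituent in $\Irr_{p'}(B_0(G))$, necessarily nonlinear, and $m\le\psi(1)^t$. Hence $L\le\psi(1)$. If $\beta\in\cQ$ has degree $\psi(1)$, then $m=\beta(1)^t$. So $\beta^{\times t}$ extends to $G$, and $\beta$ is $A$-invariant.
\end{proof}

\begin{lemma}\label{lem:ext}
Suppose that $(p,S,A)$ is in Table \ref{tab:main}. Let $\alpha\in\cQ$ and let $\Delta\subseteq\{1,\dots,t\}$ be $P$-invariant. Let $\theta\in\Irr(N)$ have component $\alpha$ on the factors in $\Delta$ and $1_S$ on the others. Then $P\le G_\theta$, and $\theta$ has a good extension to $G_\theta$.
\end{lemma}

\begin{proof}
For primes other than $p$ the Sylow subgroups of $A_\alpha/S$ are cyclic, so $\alpha$ extends to $A_\alpha$ by \cite[Corollaries 8.16, 11.22 and 11.31]{Isa}. Hence $\theta$ extends to its stabilizer in $A\wr\Sym(t)$, which contains $P$. Outside line 2, $\bC_G(P)$ is a $p$-group by Proposition \ref{prop:table}(a), and any extension to $G_\theta$ is good. In line 2, $\alpha$ is the Steinberg character, which has a rational extension to $A$. Then $\theta$ has a rational extension to $G_\theta$, and this lies in the principal $2$-block.
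\end{proof}

\begin{proposition}\label{prop:mono}
If $p\le3$ and $|\cd_{p'}(B_0(G))|\le2$, then $G$ is $p$-exceptional. Conversely, if $G$ is $p$-exceptional, then $G/N$ has an abelian normal $p$-complement, and $\cd_{p'}(G)=\cd_{p'}(B_0(G))=\{1,m\}$ with $1<m\le c^t$.
\end{proposition}

\begin{proof}
By the Isaacs--Smith theorem, $\cd_{p'}(B_0(G))\ne\{1\}$. Suppose that $p\le3$ and that this set is $\{1,m\}$. By Lemma \ref{lem:tight} and Theorem \ref{thmD}, the triple $(p,S,A)$ is in Table \ref{tab:main}. Fix $\alpha\in\cQ$ and put $u=|A:A_\alpha|$. By Proposition \ref{prop:table}, either $u=1$ and $\alpha(1)\ge5$, or $u=2$ and $\alpha(1)\ge13$, or $u=3$ and $\alpha(1)\ge35$. In all cases $\alpha(1)>4u$.

Suppose that $P$ is intransitive on the simple factors. Then it has an orbit $\Delta$ of length $k\le t/2$. The good extension in Lemma \ref{lem:ext} induces irreducibly to a member of $\Irr_{p'}(B_0(G))$, so
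\[\alpha(1)^t\le m=\alpha(1)^k|G:G_\theta|\le(u\alpha(1))^k\binom tk<(4u\alpha(1))^{t/2}.\]
This is impossible. So $P$ is transitive, and $t$ is a power of $p$.

Now take $\theta=\alpha^{\times t}$, with a good extension $\hat\theta$ to $T=G_\theta$. Then $m=|G:T|\theta(1)$. Let $\chi\in\Irr_{p'}(B_0(G/N))$. Since $\chi_T$ is good, it has a constituent $\xi\in\Irr_{p'}(B_0(T))$. Then $(\xi\hat\theta)^G\in\Irr_{p'}(B_0(G))$ has degree $\xi(1)m$, so $\xi$ is linear. Thus $\chi(1)\le|G:T|<m$, and $\chi$ is linear. By the Isaacs--Smith theorem, $G/N$ has a normal $p$-complement. Its orbits on the simple factors have length dividing $t$, so they are trivial. Hence $G$ induces a $p$-group on the factors.

For the rest of the proof we assume only that $(p,S,A)$ is in the table and that $G$ induces a $p$-group on the factors, and we compute $\cd_{p'}(G)$. By Proposition \ref{prop:table}(a), $G/N$ has an abelian normal $p$-complement $K/N$. The group $P$ is transitive on the factors, and the stabilizer in $P$ of a factor induces $Q$ on it. Also, $\Irr_{p'}(S)=\Irr_{p'}(B_0(S))$ since $\bC_S(Q\cap S)$ is a $p$-group. So the nontrivial $P$-invariant members of $\Irr_{p'}(N)$ are the characters $\theta=\beta^{\times t}$ with $\beta\in\cQ$. Each of them extends to its stabilizer and lies under a member of $\Irr_{p'}(B_0(G))$.

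Any $\chi\in\Irr_{p'}(G)$ is irreducible on $K$. So either $\chi$ is linear, or it lies over one of these $\theta$ and
\[\chi(1)=|K:K_\theta|\,\theta(1)=\begin{cases}c^t&\text{if $\beta$ is of the first kind,}\\ |K:N|(c/d)^t&\text{if $\beta$ is of the second kind.}\end{cases}\]
In the second case we have used that $K\le\tS^t$. Outside line 7 only one kind occurs. In line 7 both occur, and the two degrees agree if and only if $K=\tS^t$. Both assertions follow.
\end{proof}

We return to arbitrary finite groups. The next result controls what can lie below a $p$-exceptional quotient. Its last step is similar to an argument of Moret\'o and Rizo \cite{MR}.

\begin{theorem}\label{thm:below}
Let $\cX$ be either $\Irr_{p'}(G)$ or $\Irr_{p'}(B_0(G))$, and suppose that the members of $\cX$ have only two degrees. If $C\lhd G$ and $G/C$ is $p$-exceptional, then $G'\cap C\le\ker\chi$ for all $\chi\in\cX$.
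\end{theorem}

\begin{proof}
Let $N/C=S^t$ be the socle of $G/C$ and let $P\in\Syl_p(G)$. By Proposition \ref{prop:mono}, the degrees in $\cX$ are $1$ and $m$, with $m\le c^t$. We say \emph{admissible} for ``of $p'$-degree'' in the first case and for ``good'' in the second. Thus an admissible character of a subgroup containing $P$ lies under a member of $\cX$, and a character that induces to a member of $\cX$ is admissible.

Let $\chi\in\cX$. Choose an irreducible constituent of $\chi_{CP}$ of $p'$-degree, and let $\varphi\in\Irr(C)$ be its restriction. It suffices to show that $\varphi$ lies under a linear character of $G$.

\smallskip
\emph{Step 1: $\varphi$ is $N$-invariant.}
Let $T=G_\varphi\ge CP$, and let $U$ be the projection of $(T\cap N)/C$ to the first simple factor. Then $U$ is $Q$-invariant and contains $Q\cap S$, and the other projections are $P$-conjugate to $U$. If $U=S$, then $(T\cap N)/C$ meets the first factor in a nontrivial normal subgroup. So it contains that factor, and $N\le T$.

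Suppose that $U<S$, and write $\chi=\psi^G$ with $\psi\in\Irr(T|\varphi)$. By Proposition \ref{prop:table}(c),
\[c^t\ge m\ge|G:T|\psi(1)\ge|S:U|^t\ge c^t.\]
So $\psi$ is linear, $|G:T|=m$, and $U$ is not $p$-nilpotent. Then $T/C$ is not $p$-nilpotent, and there is a nonlinear $\xi\in\Irr_{p'}(B_0(T/C))$. Now $(\psi\xi)^G\in\cX$ has degree larger than $m$, a contradiction.

\smallskip
\emph{Step 2: every $\nu\in\Irr_{p'}(NP|\varphi)$ is admissible.}
Only the block case needs an argument. There $\varphi$ lies in $B_0(C)$, so it is good. By Proposition \ref{prop:table}(a), every $p'$-element of $\bC_{NP}(P)$ lies in $C$. Since $\nu_C$ is a multiple of $\varphi$, the character $\nu$ is good.

\smallskip
\emph{Step 3: $\varphi$ extends to $NP$.}
As $\varphi$ extends to $CP$, the cohomology class of the character triple $(NP,C,\varphi)$ has $p'$-order. So this triple is isomorphic to a triple $(G^*,Z,\lambda)$, where $Z$ is a central $p'$-subgroup and $\lambda$ is faithful \cite[Chapter 11]{Isa}. The subgroup $N^*$ corresponding to $N$ is a central product of $Z$ and quasisimple groups $\hat S_1,\dots,\hat S_t$, which are permuted transitively by $G^*$. Since $\bO^p(N^*)=N^*$, each $G^*$-invariant member of $\Irr_{p'}(N^*)$ extends to $G^*$. If $\bZ(\hat S_1)=1$, then $N^*=Z\times S^t$, and $\lambda\times1$ extends to $G^*$, as required.

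Suppose that $\bZ(\hat S_1)\ne1$, and let $e$ be either of the numbers $e_1,e_2$ in Proposition \ref{prop:table}(d). The members of $\Irr(N^*|\lambda)$ all of whose $t$ components have degree $e$ form a set of $p'$-size, so the $p$-group $G^*/N^*$ fixes one of them. By Step 2, some member of $\cX$ therefore lies over an irreducible character of $N$ of degree $\varphi(1)e^t$. Hence $m/(\varphi(1)e^t)$ is an integer dividing $|G:N|$, which is a $\{2,3\}$-number. This cannot hold for both $e_1$ and $e_2$.

\smallskip
\emph{Step 4: conclusion.}
Let $\hat\varphi$ be the extension of $\varphi$ to $N$; it is unique because $N/C$ is perfect. Let $\theta=\alpha^{\times t}\in\Irr(N/C)$ with $\alpha\in\cQ$, and let $\hat\theta$ be a good extension of $\theta$ to $G_\theta$. The irreducible character $\hat\varphi\theta$ extends to $NP$ by Step 3, so it lies under some $\chi'\in\cX$ by Step 2. Its stabilizer is $I=G_\varphi\cap G_\theta$. By the Clifford correspondence and \cite[Theorem 6.16]{Isa}, we have $\chi'=(\xi\hat\theta_I)^G$ for some $\xi\in\Irr(I|\hat\varphi)$. Since $\xi\hat\theta_I$ and $\hat\theta_I$ are admissible, so is $\xi$. Thus $\xi^G$ has a constituent in $\cX$. This constituent lies over $\varphi$, and it is linear because $\xi^G(1)=m/\theta(1)<m$.
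\end{proof}

\begin{proof}[Proof of Theorems \ref{thmB} and \ref{thmC}]
Let $\cX=\Irr_{p'}(G)$ for Theorem \ref{thmB} and $\cX=\Irr_{p'}(B_0(G))$ for Theorem \ref{thmC}(a).

Suppose that the stated conditions on $R$ hold, and let $\chi\in\cX$. By Lemma \ref{lem:ker}, $\chi$ is trivial on $G'\cap R\ge[G,R]$. So $\chi_R$ is a multiple of a linear character of $R/(G'\cap R)$, and this extends to a linear character $\lambda$ of $G$. Then $\chi\bar\lambda\in\Irr_{p'}(G/R)$. By Proposition \ref{prop:mono}, exactly two degrees occur in $\cX$.

Conversely, suppose that the degrees in $\cX$ are $1$ and $m$. By the main theorems of \cite{GRS,GRSS}, we have $p\le3$. We claim that $G$ is not $p$-solvable in Theorem \ref{thmB} either. Otherwise $p=3$, and $G$ has a quotient with unique minimal normal subgroup $S^t$, where $S=\tw2B_2(q)$. The Steinberg character of $S$ extends to $\Aut(S)$, so $m=q^{2t}$. But $S$ has exactly two irreducible characters of degree $(q-1)\sqrt{q/2}$, and any $3$-group of automorphisms fixes them. As in the first paragraph of the proof of Lemma \ref{lem:tight}, $q-1$ then divides $m$. This contradiction proves the claim.

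So $G$ has a non-abelian chief factor of order divisible by $p$. Let $C$ be its centralizer. Then $G/C$ is $p$-exceptional by Proposition \ref{prop:mono}. By Theorem \ref{thm:below}, the appropriate part of Lemma \ref{lem:ker} applies to $K=G'\cap C$. As $C/K$ is abelian, this shows that $C=R$ and gives the required containment in $P'$. Moreover, if $X/K$ is the $p$-complement of $R/K$, then $P\cap X=P\cap K\le P'$. So $X$ is $p$-nilpotent, and hence so is $R$.

For Theorem \ref{thmC}(b), we may assume that $\bO_{p'}(G)=1$ and $|\cd_{p'}(B_0(G))|\le2$, the other implication being clear. If $G$ is $p$-solvable, it has only one block \cite[Theorem 10.20]{Nav98}. Otherwise its $p$-solvable radical is $p$-nilpotent, hence a $p$-group, and the condition in (a) is the condition in Theorem \ref{thmB}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
If $G$ is solvable, then $\bO^{pp'pp'}(G)=1$ by the proof of \cite[Theorem 2.3]{GRS}, which uses $p>3$ only to obtain solvability. Otherwise, apply Theorem \ref{thmB} and Proposition \ref{prop:mono}; we have just seen that $R$ is $p$-nilpotent. The simple groups in (i) and (ii) are those admitting a group $A$ as in Table \ref{tab:main}, and in line 7 we can take $A\ge\tS$. Then the regular wreath product $A\wr C_t$ is $p$-exceptional.
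\end{proof}

We now start on the proof of Theorem \ref{thmD}. If $|\Out(S)|\le2$, then an $\Aut(S)$-invariant character in $B_0(S)$ has an extension in $B_0(A)$. So $A$ is not tight if $\Irr_{p'}(B_0(S))$ contains two nontrivial $\Aut(S)$-invariant characters of different degrees.

\begin{proposition}\label{prop:spor}
If $p\le3$ and $S$ is a sporadic group or $\tw2F_4(2)'$, then $A$ is not tight.
\end{proposition}

\begin{proof}
Table \ref{tab:spor} gives the degrees of two such characters; see \cite{ATLAS}. Membership of $B_0(S)$ is automatic except for $J_1$, $HS$ and $J_4$ with $p=3$, since in the other cases the Sylow $p$-subgroups contain their centralizers. For $J_1$ and $HS$ it is read from the central characters.

For $S=J_4$ and $p=3$, the number $|\Irr_{3'}(B_0(S))|$ is divisible by $3$ (see the proof of Proposition \ref{prop:cross3}). By \cite[Theorem C]{NST}, it can equal $3$ only for Sylow subgroups of order $3$, so it is at least $6$. Since $\Out(J_4)=1$ and no five irreducible characters of $J_4$ have the same degree, we are done.
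\end{proof}

\begin{table}[ht]
\centering\small
\caption{Degrees of invariant characters in the principal block}\label{tab:spor}
\medskip
\begin{tabular}{|l|l|l||l|l|l|}\hline
$S$&$p=2$&$p=3$&$S$&$p=2$&$p=3$\\ \hline
$M_{11}$&11, 45&10, 11&$O'N$&58311, 58653&26752, 37696\\
$M_{12}$&45, 99&55, 176&$Co_3$&23, 275&23, 275\\
$M_{22}$&21, 55&55, 154&$Co_2$&23, 253&23, 253\\
$M_{23}$&253, 1035&22, 230&$Co_1$&299, 1771&299, 1771\\
$M_{24}$&23, 253&23, 253&$Fi_{22}$&429, 1001&1001, 1430\\
$J_1$&77, 209&76, 77&$Fi_{23}$&5083, 106743&782, 5083\\
$J_2$&63, 175&160, 175&$Fi_{24}'$&8671, 57477&8671, 249458\\
$J_3$&1215, 1615&1615, 2432&$HN$&9405, 16929&760, 3344\\
$J_4$&1333, 889111&&$Ly$&1152735, 4226695&2480, 45694\\
$HS$&77, 175&22, 1408&$Th$&4123, 30875&248, 4123\\
$McL$&231, 5103&22, 1750&$B$&4371, 96255&1139374, 9458750\\
$He$&1275, 20825&680, 4352&$M$&196883, 19360062527&196883, 21296876\\
$Ru$&783, 20475&406, 52780&$\tw2F_4(2)'$&325, 675&325, 1300\\
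$Suz$&143, 1001&143, 364&&&\\ \hline
\end{tabular}
\end{table}

\section{Alternating Groups}\label{sec:alt}

The groups $A_5\cong\PSL_2(5)$ and $A_6\cong\PSL_2(9)$ are covered by the next section. For larger degrees we use partitions of the kind considered in \cite{GRS,GRSS}.

Let $\chi^\lambda$ be the character of $\Sym(n)$ labelled by $\lambda$. Write $n=a+b$, where $a=a_kp^k$ is the leading term of the $p$-adic expansion of $n$, so that $0\le b<p^k\le a$. By Macdonald's criterion (see \cite[Lemma 3.1]{GRS}), $\chi^\lambda(1)$ is prime to $p$ whenever removing a hook of length $a$ from $\lambda$ leaves the partition $(b)$.

\begin{proposition}\label{prop:alt}
If $p\le3$ and $S=A_n$ with $n\ge7$, then $A$ is not tight.
\end{proposition}

\begin{proof}
We choose partitions $\lambda$ and $\mu$ as follows.
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
&\lambda&\mu&\chi^\mu(1)/\chi^\lambda(1)\\ \hline
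b=0&(n-1,1)&(n-2,1^2)&(n-2)/2\\
b=1&(n-2,2)&(n-3,2,1)&2(n-2)(n-4)/(3(n-3))\\
b\ge2&(b,1^a)&(b,2,1^{a-2})&n(a-1)(b-1)/((n-1)b)
\end{array}\]
The last column comes from the hook length formula. As $n\ge7$ and $a\ge4$, it shows that $1<\chi^\lambda(1)<\chi^\mu(1)$. Both degrees are prime to $p$ by the criterion above. Neither partition is self-conjugate, so both characters restrict irreducibly to $A_n$. Both partitions have the same $p$-core as $(n)$, so the restrictions lie in $B_0(A_n)$. The remark before Proposition \ref{prop:spor} now applies.
\end{proof}

\section{Simple Groups of Lie Type}\label{sec:lie}

In this section $p\in\{2,3\}$, and $S\ne\tw2F_4(2)'$ is a simple group of Lie type over $\F_q$, where $q=r^f$ and $r$ is prime. We regard $\PSL_3(2)$, $\PSU_4(2)$, $\Sp_4(2)'$, $G_2(2)'$ and $\tw2G_2(3)'$ as $\PSL_2(7)$, $\PSp_4(3)$, $\PSL_2(9)$, $\PSU_3(3)$ and $\PSL_2(8)$, and we omit $\PSL_4(2)\cong A_8$. A superscript $\epsilon=1$ or $\epsilon=-1$ indicates the untwisted or the twisted form.

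Write $\tS=\mathbf G^F$, with $\mathbf G$ simple of adjoint type. Let $\bH$ be the dual group, which is simply connected, and put $H=\bH^F$. We have $\Aut(S)=\tS\rtimes D$, where $D$ is generated by field and graph automorphisms. The group $D$ is cyclic unless $S$ is untwisted of type $A_n$, $D_n$ or $E_6$, when it is the direct product of a cyclic group and the symmetry group of the Dynkin diagram \cite[Section 2.5]{GLS}. We write $F_{q_0}$ for the field automorphism induced by $x\mapsto x^{q_0}$, and we put $\bar Q=QS/S$.

The semisimple classes of $H$ correspond bijectively to the $F$-invariant semisimple classes of $\bH$. They label the semisimple characters $\chi_s\in\Irr(\tS)$, of degree $|H:\bC_H(s)|_{r'}$ \cite[Chapter 8]{Car}. The character $\chi_s$ is irreducible on $S$ if $s$ is not conjugate to $sz$ for any $1\ne z\in\bZ(H)$. When $\bZ(H)$ is cyclic, the number of its constituents on $S$ is the number of $z\in\bZ(H)$ with $sz$ conjugate to $s$. An element of $D$ fixes $\chi_s$ if and only if the corresponding endomorphism of $\bH$ fixes the class of $s$ (see \cite[Section 2]{NTT} and \cite{Bru}). We call a class \emph{stable} if it is fixed by all of $D$.

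\subsection{Defining Characteristic}

Here $r=p$. Since $|\tS:S|$ is prime to $p$, we may replace $A$ by a conjugate and assume that $\bar Q\le D$.

\subsubsection{The Strategy}

As in \cite[Section 4.1]{GRS}, we work with semisimple characters. The idea of extending them by means of Gelfand--Graev characters is taken from Sp\"ath \cite{Spa}.

\begin{lemma}\label{lem:ss}
If the class of $s$ is stable, then $\chi_s$ extends to $\Aut(S)$.
\end{lemma}

\begin{proof}
We may assume that $D$ is not cyclic, so $S$ is untwisted. Let $U$ be the standard Sylow $p$-subgroup of $S$, and let $\nu$ be a nontrivial additive character of $\F_q$ that factors through the trace to $\F_p$. For a set $J$ of simple roots, let $\nu_J$ be the linear character of $U$ that equals $\nu$ on the root subgroups in $J$ and is trivial on the others. Then $D$ permutes the characters $\nu_J$ as it permutes the sets $J$. The virtual character $\sum_J(-1)^{|J|}\nu_J^{\tS}$ is the Alvis--Curtis dual of the Gelfand--Graev character, so it contains $\chi_s$ with multiplicity $\pm1$ \cite[Chapter 8]{Car}.

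Let $\ell$ be a prime and let $E\in\Syl_\ell(D)$. Counting modulo $\ell$, we find an $E$-invariant $J$ such that $[\nu_J^{\tS},\chi_s]$ is prime to $\ell$. Extend $\nu_J$ to $U\rtimes E$ and induce it to $\tS E$. The result restricts to $\nu_J^{\tS}$, so one of its irreducible constituents restricts to $e\chi_s$ with $\ell\nmid e$. As $e$ divides $|E|$, we have $e=1$. Now apply \cite[Corollary 11.31]{Isa}.
\end{proof}

The centralizer in $\Aut(S)$ of a Sylow $p$-subgroup of $S$ is a $p$-group \cite[Corollary 3.1.4]{GLS}. So all irreducible characters of $p'$-degree of $S$ and of $A$ lie in the principal block. If $s$ is non-central and its class is fixed by $\bar Q$, then some constituent of $(\chi_s)_S$ lies in $\cQ$, since the number of constituents is prime to $p$. If the class is stable, we can restrict the extension in Lemma \ref{lem:ss} to $A$ and let $\psi$ be a constituent of $p'$-degree. Hence, for $A$ tight and $s$ in a non-central stable class,
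\begin{equation}\label{eq:tight}
L\le\chi_s(1),\quad\text{and every member of $\cQ$ of degree $\chi_s(1)$ is $A$-invariant.}
\end{equation}

Suppose now that $S$ is not a Suzuki or Ree group. Define $\eta=\pm1$ by $q\equiv\eta\pmod{p+1}$. Let $\alpha_0$ be the highest root of $\bH$, and let $\omega\in\overline\F_p^\times$ have order $p+1$. The element $\alpha_0^\vee(\omega)$ is conjugate to its inverse. So its class is fixed by $F_p$ and by the diagram symmetries that preserve root lengths. Let $s_1\in H$ lie in this class.

For every root $\delta\ne\pm\alpha_0$ we have $\langle\delta,\alpha_0^\vee\rangle\in\{0,\pm1\}$. So the roots of $\bC_\bH(s_1)$ are those orthogonal to $\alpha_0$. The element $s_1$ lies in a torus of order $q-\eta\ge3$ of a long root subgroup $\SL_2(q)$.

\begin{lemma}\label{lem:s1}
If $\bH$ is not of type $A_1$, nor of type $A_2$ with $p=2$, then $\chi_{s_1}$ is irreducible on $S$.
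\end{lemma}

\begin{proof}
We may assume that $\bZ(\bH)\ne1$. Suppose that $\alpha_0^\vee(\omega)z=\gamma^\vee(\omega)$, with $z$ central and $\gamma$ a long root. Then $\langle\delta,\gamma^\vee\rangle\equiv\langle\delta,\alpha_0^\vee\rangle\pmod{p+1}$ for all roots $\delta$. If $p=3$, then taking $\delta=\alpha_0$ gives $\gamma=\pm\alpha_0$. If $p=2$, then the type is $A_n$ with $n\ge3$ or $E_6$. Here $\gamma$ and $\alpha_0$ are orthogonal to the same roots, which again gives $\gamma=\pm\alpha_0$. Taking $\delta$ with $\langle\delta,\alpha_0^\vee\rangle=1$, we find that $\gamma=\alpha_0$ and $z=1$.
\end{proof}

Finally, let $T$ be the group of fixed points of an $F$-invariant torus of rank $k\ge2$. If $|T|$ is not a power of $3$, then
\begin{equation}\label{eq:torus}
|T|<3(q^2-1)^{k-1}.
\end{equation}
Indeed, $|T|\le(q+1)^k\le3(q^2-1)^{k-1}$. The first inequality is strict for $q=2$, and the second for $q>2$.

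\subsubsection{The Case Analysis}

\begin{proposition}\label{prop:generic}
Suppose that $r=p$ and that $S$ is not $\PSL_2(q)$, $\PSL_3^\epsilon(2^f)$ or $\Sp_4(2^f)$. Then $A$ is not tight.
\end{proposition}

\begin{proof}
Let $S=\tw2B_2(q)$. The class of elements of order $5$ is stable, and its character has degree $(q-1)(q\pm\sqrt{2q}+1)$. As $\bar Q=1$, the set $\cQ$ contains this character and one of degree $q^2+1$. The second degree does not divide the first, so \eqref{eq:tight} fails.

Let $S=\PSL_3^\epsilon(3^f)$. The class of involutions is stable and gives the degree $q^2+\epsilon q+1$. This is smaller than $\chi_{s_1}(1)=(q+\eta)(q^2+\epsilon q+1)$, so \eqref{eq:tight} fails again.

In the other cases we choose $s_2\in H$ of prime order $\ell\ge5$ in a stable class, and we show that
\[\rho:=\frac{\chi_{s_2}(1)}{\chi_{s_1}(1)}=\frac{|\bC_H(s_1)|_{p'}}{|\bC_H(s_2)|_{p'}}\]
exceeds the number of constituents of $(\chi_{s_2})_S$. Then \eqref{eq:tight} fails for $s=s_1$. Outside type $A$ we have $\ell\nmid|\bZ(H)|$, so it suffices there to show that $\rho>1$.

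\smallskip
(i) \emph{Exceptional types and type $D_4$.} Let $h$ be the Coxeter number and $k$ the rank. Then $\ell=h+1\in\{7,13,19,31\}$, and $\bH$ has a unique class of regular elements of order $\ell$; these are the elements studied by Kostant \cite{Kos}. Indeed, in the adjoint group such classes correspond, up to the fundamental group, to positive integer solutions of $\sum a_ix_i=h+1$, where the $a_i$ are the marks of the extended diagram. As $\sum a_i=h$, there is just one class, and it has a unique lift of order $\ell$. Let $s_2$ lie in this stable class, so that $T=\bC_H(s_2)$ is a maximal torus.

Suppose first that $\bH$ is neither $G_2$ with $p=3$ nor $F_4$ with $p=2$. The centralizer of $s_1$ has semisimple rank $k-1$, so $|\bC_H(s_1)|_{p'}\ge(q-\eta)(q^2-1)^{k-1}$. Hence $\rho>1$ by \eqref{eq:torus}.

In the two excluded cases we redefine $s_1$ to lie in the unique class whose centralizer has type $A_1A_1$ or $A_2A_2$, respectively. This class is stable. Put $x=\sqrt q$ for the Ree groups and $x=q$ otherwise, so that $x\ge2$. Then
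\[|\bC_H(s_1)|_{p'}\ge(x^2-1)^k\ge(x+1)^k\ge|T|.\]
Equality throughout would give $|T|=3^k$, whereas $\ell$ divides $|T|$. So $\rho>1$.

\smallskip
In the remaining types we let $s_2$ have each primitive $\ell$th root of unity as a simple eigenvalue on the natural module, all other eigenvalues being $1$. This determines a stable class.

\smallskip
(ii) \emph{$\bH=\Sp_{2n}$.} For $p=2$ this covers both $B_n$ and $C_n$. Take $\ell=5$. Then $\bC_H(s_1)\cong C_{q-\eta}\times\Sp_{2n-2}(q)$ and $\bC_H(s_2)\cong T\times\Sp_{2n-4}(q)$, with $T$ of rank $2$. So $\rho=(q-\eta)(q^{2n-2}-1)/|T|>1$ by \eqref{eq:torus}.

\smallskip
(iii) \emph{$\bH=\Spin_n$, with $n=7$ or $n\ge9$.} Take $\ell=7$. The centralizers of $s_1$ and $s_2$ are isogenous to $\GL_2\times\SO_{n-4}$ and $\mathbf T\times\SO_{n-6}$, with $\mathbf T$ a torus of rank $3$. The ratio of the $p'$-parts of the orders of the two finite orthogonal groups is $q^{n-5}-1$ for odd $n$, and $(q^{n/2-2}\pm1)(q^{n/2-3}\pm1)$ for even $n$. This is at least $q^2-1$. So $\rho\ge(q-\eta)(q^2-1)^2/|\mathbf T^F|>1$ by \eqref{eq:torus}.

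\smallskip
(iv) \emph{$H=\SL_n^\epsilon(q)$, with $n\ge4$.} Take $\ell=5$. Comparing centralizers in $\GL_n^\epsilon(q)$ gives
\[\rho=(q-\eta)(q^{n-2}-\epsilon^n)(q^{n-3}-\epsilon^{n-1})/|T|,\]
where $T$ is a maximal torus of $\SL_4^\epsilon(q)$ of order divisible by $5$. If $n=4$, then $q\ge3$ and $\rho\ge(q-\eta)(q-1)^2/(q+1)^2\ge1$. The first inequality is strict for $q=3$, as $|T|\neq 4^3$, and the second for $q\ge4$. If $n\ge5$, then $\rho\ge3(q^3-1)(q-1)/(q+1)^2$. This exceeds $1$, and it exceeds $5$ when $q\ge4$. By comparing eigenvalues, $\chi_{s_2}$ is irreducible on $S$ unless $n=5$ and $5\mid q-\epsilon$. In that case $q\ge4$ and there are five constituents.
\end{proof}

\begin{proposition}\label{prop:small}
Suppose that $r=p$ and that $S$ is $\PSL_2(q)$, $\PSL_3^\epsilon(2^f)$ or $\Sp_4(2^f)$. If $A$ is tight, then $(p,S,A)$ is in Table \ref{tab:main}.
\end{proposition}

\begin{proof}
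(i) \emph{$S=\PSL_2(3^f)$.} Here $\bar Q=\langle F_{q_0}\rangle$, with $q=q_0^{3^a}$. The character $\chi_{s_1}$ has degree $q+\eta$ and two constituents on $S$. So $(q+\eta)/2$ divides $L$, and \eqref{eq:tight} gives $L\mid q+\eta$. If $q_0>3$, an element of $\SL_2(q_0)$ of order $q_0+\eta$ yields a member of $\cQ$ of degree $q-\eta$, which does not divide $q+\eta$. So $q_0=3$, and we are in line 1. The only non-central class fixed by $\bar Q$ is then that of $s_1$.

\smallskip
(ii) \emph{$S=\SL_2(2^f)$.} The semisimple classes are parametrized by the trace. By \eqref{eq:tight}, $L=\chi_{s_1}(1)=q+\eta$. Since $S$ also has characters of degree $q-\eta$, we have $\bar Q\ne1$. So $\bar Q=\langle F_{q_0}\rangle$ with $\F_{q_0^2}\subseteq\F_q$. The nontrivial classes fixed by $\bar Q$ are those with trace in $\F_{q_0}^\times$, and they all give the degree $q+1$. By \eqref{eq:tight}, $A/S$ fixes $\F_{q_0}$ pointwise. So $A/S=\bar Q$, which is line 3.

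\smallskip
(iii) \emph{$S=\PSL_3^\epsilon(q)$, with $q\ge4$ even.} For $\epsilon=-1$ let $\tau$ be the involution of the cyclic group $D$. For both signs, $\tau$ acts on the semisimple classes by inversion. Put $c_1=\chi_{s_1}(1)=(q+\eta)(q^2+\epsilon q+1)$. The character $\chi_{s_1}$ has $d=\gcd(3,q-\epsilon)$ constituents on $S$, and every other $\chi_s$ is irreducible on $S$. By \eqref{eq:tight}, $L$ is an odd multiple of $c_1/d$ not exceeding $c_1$. So $L\mid c_1$.

Suppose that $\bar Q\le\langle\tau\rangle$. An element with eigenvalues $\lambda,1,\lambda^{-1}$, where $\lambda$ has order $q+\eta$, gives a member of $\cQ$ of degree $(q-\eta)(q^2+\epsilon q+1)$. This does not divide $c_1$. Hence $\bar Q\not\le\langle\tau\rangle$.

Suppose next that $\tau\notin\bar Q$. Then $\epsilon=1$, and $\bar Q$ is generated by $F_{q_0}$ or $F_{q_0}\tau$, where $q=q_0^{2^a}$ and $a\ge1$. The fixed classes are those meeting $\SL_3(q_0)$ or $\SU_3(q_0)$, respectively. Unless this group is $\SU_3(2)$, it has an element of order $q_0^2\pm q_0+1>3$, whose characteristic polynomial is irreducible over $\F_q$. The corresponding member of $\cQ$ has degree $(q-1)^2(q+1)$, which does not divide $c_1=(q+1)(q^2+q+1)$. So $\bar Q=\langle F_2\tau\rangle$, and we are in line 6. (As $F_2\tau$ is central in $\Out(S)$, that line is closed under conjugation of $A$.) Note that the only non-central class fixed by $F_2\tau$ is that of $s_1$.

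There remains the case $\bar Q=\langle\tau,F_{q_0}\rangle$, with $q=q_0^{2^a}$ and $a\ge1$. The fixed classes have eigenvalues $\lambda,1,\lambda^{-1}$ and are parametrized by their traces $y\in\F_{q_0}$. The identity has $y=1$ and $s_1$ has $y=0$. Since $\lambda\in\F_q$, each $y\ne1$ gives the degree $c_1$. Distinct $y\ne0$ give distinct irreducible characters of $S$: multiplying by a scalar $z\ne1$ of order $3$ yields a class with trace $zy$ whose inverse has trace $z^{-1}y\ne zy$. So \eqref{eq:tight} shows that $A\tS/\tS$ fixes $\F_{q_0}$ pointwise, and hence equals $\bar Q$. If $\epsilon=-1$, then $d=1$ since $f$ is even, and we are in line 4. If $\epsilon=1$, we are in line 6 when $q_0=2$ and in line 7 when $q_0>2$.

\smallskip
(iv) \emph{$S=\Sp_4(2^f)$, with $f\ge2$.} Here $\Out(S)=\langle\sigma\rangle$ has order $2f$, and $\sigma^2=F_2$. Write $A/S=\langle\sigma^i\rangle$ and $\bar Q=\langle\sigma^j\rangle$ with $i\mid j\mid2f$, so that $j/i$ is odd. The elements of order $5$ form a single class, which is regular and stable. Let $s_2$ be one of them. If $j$ is even, then so is $i$, and $\chi_{s_1}$ extends to $A$. But $\chi_{s_2}(1)>\chi_{s_1}(1)$ by \eqref{eq:torus}, contrary to tightness. So $j$ is the odd part of $f$, and $\bar Q\in\Syl_2(\Out(S))$.

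The classes fixed by $\bar Q$ are the $2^j$ semisimple classes meeting $\tw2B_2(2^j)$. The nontrivial ones are regular, and their elements have order dividing $2^{4j}-1$. So if $4\mid f$, they all meet the split torus and give the degree $(q+1)^2(q^2+1)$. If $f=2$, the only nontrivial one is that of $s_2$, and it gives the degree $153$.

If $j=1$, then $f$ is a power of $2$ and we are in line 5. Suppose that $j>1$. An element of order $2^j-1$ gives a member of $\cQ$ of degree $(q+1)^2(q^2+1)$. By \eqref{eq:tight} the torus $\bC_H(s_2)$ has order at most $(q-1)^2$, so it is split, and $4\mid f$. Now \eqref{eq:tight} shows that $\sigma^i$ fixes all of the $2^j$ classes above. It fixes only $2^i$ classes, so $i=j$, and we are in line 5.
\end{proof}

\subsection{Non-Defining Characteristic}

Now $r\ne p$ and $p$ divides $|S|$. The action of $\Aut(S)$ on the top homology of the building affords a rational character $\widehat\St$ extending the Steinberg characters of $S$ and $\tS$. By Malle and Zalesskii \cite[Theorem 1.1]{MZ}, and with our conventions on small groups, $1_S$ and $\St$ are the only irreducible characters of $S$ whose degree is a power of $r$. Consequently,
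\begin{equation}\label{eq:st}
\text{if $A$ is tight and $\St$ has an extension in $B_0(A)$, then }\cQ=\{\St\}.
\end{equation}

\begin{proposition}\label{prop:cross3}
If $p=3\ne r$, then $A$ is not tight.
\end{proposition}

\begin{proof}
The order of $q$ modulo $3$ is $1$ or $2$, hence a regular number, so the Steinberg character of $\tS$ lies in $B_0(\tS)$; see \cite{Hiss,BLP}. (For $\tw2F_4(q)$ this holds because a Sylow $3$-subgroup contains its centralizer.) Let $A_0=A\cap\tS$. Then $\widehat\St_{A_0}$ lies in $B_0(A_0)$, so $\widehat\St_A\xi$ lies in $B_0(A)$ for some $\xi\in\Irr(A/A_0)$. The derived subgroup of $A/A_0\le D$ is a $3$-group. So on $3$-regular elements $\xi$ agrees with a sum of linear characters. If $\lambda$ is one of them, then $\widehat\St_A\lambda$ shares a Brauer constituent with $\widehat\St_A\xi$, and it is an extension of $\St$ in $B_0(A)$.

The dimension $\sum_{\beta\in\Irr(B_0(S))}\beta(1)^2$ of the principal block is divisible by $3$. Hence so is $|\Irr_{3'}(B_0(S))|$, and so is the number $|\cQ|+1$ of fixed points of $Q$ on this set. Thus $|\cQ|\ge2$, and \eqref{eq:st} applies.
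\end{proof}

\begin{proposition}\label{prop:cross2}
If $p=2\ne r$ and $A$ is tight, then $(p,S,A)$ is in line 2 of Table \ref{tab:main}.
\end{proposition}

\begin{proof}
The character $\widehat\St_A$ is real of odd degree, so it lies in $B_0(A)$, and $\cQ=\{\St\}$ by \eqref{eq:st}.

Let $S=\PSL_2(q)$. Apart from $1_S$ and $\St$, it has exactly two irreducible characters of odd degree, of degree $(q\pm1)/2$. They lie in $B_0(S)$, since a Sylow $2$-subgroup contains its centralizer. Their stabilizer is the subgroup $\mathrm{P\Sigma L}_2(q)$ of index $2$ in $\Aut(S)$. So $\cQ=\{\St\}$ if and only if $A\not\le\mathrm{P\Sigma L}_2(q)$.

For the other groups it suffices to find a real $\beta\in\Irr(S)\setminus\{1_S,\St\}$ of odd degree whose $\Aut(S)$-orbit has odd length, since a conjugate of $\beta$ then lies in $\cQ$. If $S$ is $\PSL_3^\epsilon(q)$, $G_2(q)$ or $\tw2G_2(q)$, then $H$ has one class of involutions and a centre of odd order. We take the semisimple character of this class, of degree $q^2+\epsilon q+1$, $q^4+q^2+1$ or $q^2-q+1$, respectively.

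Otherwise we take $\beta$ unipotent. For $\PSL_n^\epsilon(q)$ with $n\ge4$, Thompson's theorem provides a partition $\lambda$ of $n$ with $\chi^\lambda(1)>1$ odd. The unipotent character labelled by $\lambda$ has degree $\pm g(\epsilon q)$, where $g$ is an integer polynomial with $g(1)=\chi^\lambda(1)$. So its degree is odd. In the remaining types we take a unipotent character of the following odd degree \cite[Sections 13.8 and 13.9]{Car}, where $\Phi_i$ is the $i$th cyclotomic polynomial evaluated at $q$.
\[\renewcommand{\arraystretch}{1.5}
\begin{array}{l|l||l|l}
B_n,\ C_n&\frac{q(q^n+1)(q^{n-1}+1)}{2(q+1)}&F_4&q^2\Phi_3^2\Phi_6^2\Phi_{12}\\
D_n^\epsilon,\ n\text{ odd}&\frac{q(q^n-\epsilon)(q^{n-2}+\epsilon)}{q^2-1}&E_6&q^6\Phi_3^3\Phi_6^2\Phi_9\Phi_{12}\\
D_n^\epsilon,\ n\text{ even}&\frac{q^2(q^{2n-2}-1)}{q^2-1}&\tw2E_6&q^6\Phi_3^2\Phi_6^3\Phi_{12}\Phi_{18}\\
\tw3D_4&q\Phi_{12}&E_7&q\Phi_7\Phi_{12}\Phi_{14}\\
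&&E_8&q^2\Phi_5\Phi_7\Phi_{10}\Phi_{14}\Phi_{15}\Phi_{20}\Phi_{30}
\end{array}\]
All these unipotent characters are rational \cite[Section 4.5]{GM}. By \cite[Theorem 2.5]{Mal} they are $\Aut(S)$-invariant, except in untwisted type $D_4$, where the orbit has length $3$.
\end{proof}

Theorem \ref{thmD} now follows from Propositions \ref{prop:spor}, \ref{prop:alt} and \ref{prop:generic}--\ref{prop:cross2}.

\subsection{The Exceptional Groups}\label{sec:table}

\begin{proof}[Proof of Proposition \ref{prop:table}]
Part (a) follows from the conditions in the table and from the facts on centralizers recalled above.

(b) In line 2 we have seen that $\cQ=\{\St\}$. In the other lines $r=p$ and $A\le\tS Q$, and the character tables \cite{SF,Eno} show that every member of $\Irr_{p'}(\tS)$ is semisimple. Since $\tS/S$ is a cyclic $p'$-group, the members of $\cQ$ are the $Q$-invariant constituents of those $(\chi_s)_S$ for which $s$ lies in a non-central class fixed by $\bar Q$. These classes were listed in the proof of Proposition \ref{prop:small}, and they all give $\chi_s(1)=c$. In lines 1, 6 and 7 the class of $s_1$ gives the second kind, and in lines 1 and 6 it is the only class. All other classes give the first kind. In line 7 such classes exist because $q_0>2$.

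(c) In line 2, the index $|S:U|$ is odd. By Galois's theorem and Dickson's list of subgroups \cite[II.8.27 and II.8.28]{Hup}, it exceeds $q$ unless it equals $q$ and $(q,U)$ is $(5,A_4)$, $(7,\Sym(4))$ or $(11,A_5)$. None of these groups is $2$-nilpotent.

In the other lines, $U$ lies in a proper parabolic subgroup by Tits' lemma \cite[Theorem 2.6.7]{GLS}. Every parabolic subgroup containing $U$ contains $B=\bN_S(Q\cap S)$, so their intersection is a proper $Q$-invariant parabolic subgroup. Either $S$ has rank one, or it has rank two and $Q$ interchanges the two maximal parabolic subgroups containing $B$. Hence $U\le B$. Now $|S:B|>c$ in line 1 and for $\Sp_4(4)$, and $|S:B|=c$ otherwise. Finally, $B$ is not $p$-nilpotent, because $B>Q\cap S\ge\bC_S(Q\cap S)$.

(d) By the list of Schur multipliers \cite[Section 6.1]{GLS}, $\hat S$ is $\SL_2(q)$ in line 1, or $3.A_6$ in line 2, or $\SL_3(q)$ in lines 6 and 7. In each case $A/S$ is a $\{2,3\}$-group. The character tables \cite{ATLAS,SF} give the following degrees in $\Irr(\hat S|\lambda)$, with their multiplicities.
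\[\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc|cc}
\hat S&e_1&\text{multiplicity}&e_2&\text{multiplicity}\\ \hline
\SL_2(q)&(q+1)/2&2&q-1&(q+1)/4\\
3.A_6&9&1&15&1\\
\SL_3(q)&q^2+q+1&(q-1)/3&(q-1)^2(q+1)/3&3
\end{array}\]
All entries are prime to $p$. In the first row the $\{2,3\}'$-parts of the degrees are $(q+1)/4$ and $(q-1)/2$, and in the second they are $1$ and $5$. In the third, $(q^2+q+1)/3>1$ is prime to $6(q^2-1)$. This proves the proposition, and with it Theorems \ref{thmA}--\ref{thmC}.
\end{proof}

\end{document}
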